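\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\enf}{enf}
\DeclareMathOperator{\wrap}{in}
\DeclareMathOperator{\unwrap}{out}
\newcommand{\case}[3]{\delta({#1},x_1.{#2},x_2.{#3})}
\newcommand{\pair}[2]{\langle{#1},{#2}\rangle}
\newcommand{\unit}{\langle\rangle}
\newcommand{\sem}[1]{[\![{#1}]\!]}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eqs}{=_{\beta\eta}}
\newcommand{\eqe}{=_{\beta\eta}^{\e}}
\newcommand{\Le}{\Lambda^{\e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathbf{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Completeness of the exp-log axioms by a retraction\\[1ex]
  \large Deriving the eta-law for sums without induction on types}
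\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The eta-law for sums applies to terms of every type. Ilik showed
  that, once types are in exp-log normal form, it can be replaced by
  its instances at atomic and sum types together with two commuting
  conversions. His proof is an induction on types, with one calculation
  for products and another for functions.

  We prove this with a single two-step calculation and no induction.
  Every type $\rho$ is a retract of $\rho+\rho$, so an equation at
  $\rho$ can be proved at a sum type and brought back. The argument
  uses neither the commuting conversions, which are therefore
  redundant, nor the eta-laws for products and functions.

  We also prove a step that the original proof takes for granted:
  derivations can be confined to terms all of whose subterms have
  normal types.
\end{abstract}

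\noindent\textbf{Keywords:} sum type, eta equality, exp-log normal
form, retract, conservativity

\section{Introduction}
\label{sec:introduction}

In the typed lambda calculus, the $\eta$-law for functions rewrites
only functions, and the $\eta$-law for products rewrites only pairs.
The law $\eta_+$ for sums is different (Figure~\ref{fig:standard}). It
rewrites a term of any type whatever, by analysing a subterm that may
lie deep inside it. It is natural to ask how many of its instances are
needed.

\begin{figure}[t]
\[
  M,N ::= x \mid \lambda x.M \mid MN \mid \unit \mid \pair{M}{N}
  \mid \pi_i M \mid \iota_i M \mid \case{M}{N_1}{N_2}
\]
\begin{align}
  (\lambda x.N)M &= N\{M/x\} \tag{$\beta_\to$}\\
  \pi_i\pair{M_1}{M_2} &= M_i \tag{$\beta_\times$}\\
  \case{\iota_i M}{N_1}{N_2} &= N_i\{M/x_i\} \tag{$\beta_+$}\\
  N^{\tau\to\sigma} &= \lambda x.Nx && x\notin\FV(N) \tag{$\eta_\to$}\\
  N^{\tau\times\sigma} &= \pair{\pi_1N}{\pi_2N} \tag{$\eta_\times$}\\
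  N^1 &= \unit \tag{$\eta_1$}\\
  N\{M/x\} &= \case{M}{N\{\iota_1x_1/x\}}{N\{\iota_2x_2/x\}}
     && x_1,x_2\notin\FV(N) \tag{$\eta_+$}
\end{align}
\caption{The calculus $\Lambda$ and the standard theory $\eqs$. Terms
  are simply typed, $\delta$ is case analysis, and substitution avoids
  capture.}
\label{fig:standard}
\end{figure}

\paragraph{Specializing the $\eta$-law for sums}
Ilik \cite{ilik} associates with each type $\tau$ an isomorphic type
$\enf(\tau)$, its \emph{exp-log normal form} (ENF). He then introduces
a theory $\eqe$ in which $\eta_+$ is available only for $N$ of atomic
or sum type. His main result \cite[Theorem~2]{ilik} is that, if
$S:\tau\to\enf(\tau)$ and $T:\enf(\tau)\to\tau$ witness the
isomorphism, then for all $P,Q$ of type $\tau$,
\[
  P\eqs Q \quad\Longleftrightarrow\quad SP\eqe SQ
  \quad\Longleftrightarrow\quad T(SP)\eqs T(SQ).
\]
The original proof recovers the missing instances of $\eta_+$ by
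descending through products and arrows until it reaches an atom or a
sum. For this it needs two extra axioms, which move a case analysis
past a projection and past an abstraction.

One can instead go up. Consider the second of these axioms,
\[
  \lambda y.\case{M}{N_1}{N_2}=\case{M}{\lambda y.N_1}{\lambda y.N_2}
  \qquad (y\notin\FV(M)).
\]
Apply $\iota_1$ to both sides. They now have sum type, so the
restricted $\eta_+$ applies, and with $\beta_+$ it turns each into
\[
  \case{M}{\iota_1(\lambda y.N_1)}{\iota_1(\lambda y.N_2)}.
\]
The injection can then be cancelled, since
$\delta(\iota_1K,z.z,z.z)=_\beta K$. We never used that the two sides
are functions, and the same argument gives every instance of $\eta_+$.

\paragraph{Staying among the normal types}
The theory $\eqe$ is presented in \cite{ilik} on a restricted grammar
of terms, to which $SP$ and $SQ$ need not belong. The theorem can thus
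be read in two ways. One can leave $SP$ and $SQ$ as they are, and use
the specialized axioms on all terms. Or one can replace them by equal
terms of the restricted grammar, and require the whole derivation to
stay in that grammar. We prove both statements.

The second needs an additional argument, because a standard derivation
between two restricted terms may pass through unrestricted ones. The
proof in \cite{ilik} checks the axioms at ENF type and asserts that
this check suffices.

\paragraph{Organization of this paper}
Section~\ref{sec:types} recalls the normal types.
Section~\ref{sec:equality} contains the new proof:
Lemma~\ref{lem:retract} replaces the induction of \cite{ilik}, and
Theorem~\ref{thm:main} is the first reading. Section~\ref{sec:terms},
which has no counterpart in the original proof, obtains the second
reading from the same lemma. Section~\ref{sec:conclusion} discusses
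related work.

\section{Normal types and their terms}
\label{sec:types}

Types are built from atoms $p$ and the unit type $1$ by $\to$,
$\times$ and $+$. Equations are between terms of the same type in a
common typing context. Closed terms $S:\tau\to\sigma$ and
$T:\sigma\to\tau$ \emph{witness an isomorphism} if
$\lambda x.T(Sx)\eqs\lambda x.x$ and $\lambda y.S(Ty)\eqs\lambda y.y$.

The ENF types $e$ of \cite{ilik} are defined together with conjunctive
types $c$, disjunctive types $d$ and base types $b$:
\[
  e ::= c \mid d,\qquad
  c ::= 1 \mid (c\to b)\times c,\qquad
  d ::= c+c \mid c+d,\qquad
  b ::= p \mid d.
\]
The unit term and the law $\eta_1$ are not displayed among the axioms
of \cite{ilik}. They are implicit there, since $p$ has to be isomorphic
to $\enf(p)=(1\to p)\times1$, and we include them in both theories. We
shall not need to know how $\enf$ is computed.

Call a type \emph{normal} if it is a subexpression of an ENF type, that
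is, if it has one of the forms
\[
  p,\qquad d,\qquad c,\qquad c\to b.
\]
A context is normal if all its types are. The \emph{ENF calculus} $\Le$
consists of the terms in normal contexts all of whose subterms have
normal types. This is the grammar of \cite[Figure~2]{ilik}, with case
analysis allowed at the types $b$ and $c\to b$, as the axioms there
require. It is closed under substitution.

\section{$\beta\eta$-Equality from the specialized axioms}
\label{sec:equality}

Let $\LL$ be either $\Lambda$ or $\Le$. We write ``$M\eqe N$ in $\LL$''
if the equation follows from the axioms of
Figure~\ref{fig:specialized} by a derivation all of whose terms lie in
$\LL$. For $\LL=\Le$ this is Ilik's theory, the type annotations on his
axioms being forced by the grammar.

\begin{figure}[t]
\centering
The axioms $\beta_\to$, $\beta_\times$, $\beta_+$, $\eta_\to$,
$\eta_\times$, $\eta_1$, together with
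\begin{align}
  N\{M/x\} &= \case{M}{N\{\iota_1x_1/x\}}{N\{\iota_2x_2/x\}}
     \tag{$\eta_+^\e$}\\
  \pi_i\case{M}{N_1}{N_2} &= \case{M}{\pi_iN_1}{\pi_iN_2}
     \tag{$\eta_\pi^\e$}\\
  \lambda y.\case{M}{N_1}{N_2} &= \case{M}{\lambda y.N_1}{\lambda y.N_2}
     \tag{$\eta_\lambda^\e$}
\end{align}
\caption{The specialized theory $\eqe$. In $\eta_+^\e$, the type of $N$
  is an atom or a sum, and $x_1,x_2\notin\FV(N)$. In
  $\eta_\lambda^\e$, $y\notin\FV(M)$.}
\label{fig:specialized}
\end{figure}

These axioms follow from the standard ones. For $\eta_\pi^\e$ and
$\eta_\lambda^\e$, apply $\eta_+$ to $\pi_i\case{x}{N_1}{N_2}$ and to
$\lambda y.\case{x}{N_1}{N_2}$, and simplify by $\beta_+$. For the
converse, only $\eta_+$ has to be derived.

\begin{lemma}\label{lem:retract}
  Every instance of $\eta_+$ in $\LL$ follows in $\LL$ from
  $\eta_+^\e$, $\beta_+$ and $\beta_\times$. Hence
  Figures~\ref{fig:standard} and~\ref{fig:specialized} generate the
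  same congruence on $\LL$.
\end{lemma}

\begin{proof}
  Let $N$ have type $\rho$, which we may assume is neither an atom nor
  a sum. Put
  \[
    \wrap(K)=\iota_1K:\rho+\rho,\qquad \unwrap(K)=\delta(K,y.y,y.y).
  \]
  These are terms of $\LL$ unless $\LL=\Le$ and $\rho=c\to b$. In that
  case use $\iota_1\pair{K}{\unit}:(\rho\times1)+(\rho\times1)$ and
  $\delta(K,y.\pi_1y,y.\pi_1y)$ instead. Either way, $\wrap(K)$ has sum
  type and $\unwrap(\wrap(K))=_\beta K$.

  Write $N_i=N\{\iota_ix_i/x\}$ and $R=\case{x}{N_1}{N_2}$. We must
  derive $N\{M/x\}=R\{M/x\}$. By $\beta_+$ we have
  $R\{\iota_ix_i/x\}=N_i$, so $\eta_+^\e$, applied to $\wrap(N)$ and to
  $\wrap(R)$, gives
  \[
    \wrap(N\{M/x\}) \;=\; \case{M}{\wrap(N_1)}{\wrap(N_2)}
    \;=\; \wrap(R\{M/x\}).
  \]
  Now apply $\unwrap$ to both ends.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $P,Q$ have type $\tau$, and let $S:\tau\to e$ and $T:e\to\tau$
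  witness an isomorphism with an ENF type $e$, for instance
  $e=\enf(\tau)$. The following are equivalent:
  \[
    \textup{(a)}\ P\eqs Q;\qquad
    \textup{(b)}\ SP\eqe SQ\text{ in }\Lambda;\qquad
    \textup{(c)}\ T(SP)\eqs T(SQ).
  \]
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:retract}, (b) says that $SP\eqs SQ$. So (a) implies
  (b), and (b) implies (c), by congruence. Finally (c) implies (a),
  because $T(SK)\eqs K$ for every $K$ of type $\tau$.
\end{proof}

The proof shows that Figure~\ref{fig:specialized} can be shortened. The
axioms $\eta_\pi^\e$ and $\eta_\lambda^\e$ were never used. The
instances of $\eta_+^\e$ at an atom $p$ can be dropped too: run the
same calculation, now also using $\beta_\to$, with
\[
  \wrap(K)=\iota_1\pair{\lambda u^1.K}{\unit},\qquad
  \unwrap(K)=\delta\bigl(K,\,y.(\pi_1y)\unit,\,y.(\pi_1y)\unit\bigr).
\]
Thus, in either calculus, $\eta_+$ is needed only for $N$ of sum type.

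\section{Representing terms and derivations at ENF type}
\label{sec:terms}

We turn to the second reading, in which the axioms are used only at
normal types. Here $SP$ and $SQ$ do have to be replaced by terms of
$\Le$, as the following example shows.

\begin{example}
  Let $z$ be a variable of type $p$, and take
  \[
    P=z,\qquad Q=(\lambda y^{p+p}.z)(\iota_1z),\qquad
    S=\lambda w^p.\pair{\lambda u^1.w}{\unit}.
  \]
  Interpret terms in sets, with $p=\{0,1\}$, as usual except that every
  application of a term of type $(p+p)\to p$ has value $0$. This type
  is not normal, so the axioms remain valid at normal types. But $SP$
  and $SQ$ have different values at $z=1$, although $P=_\beta Q$.
\end{example}

The idea is to interpret $\Lambda$ in $\Le$ in a way that leaves the
terms of $\Le$ unchanged. We use the textbook semantics of $\Lambda$ in
a cartesian closed category with binary coproducts
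\cite{lambek-scott,pitts}.

An \emph{interpretation} chooses an object for each atom and a terminal
object for $1$. For each compound type it chooses a product, coproduct
or exponential of the objects assigned to the two components, and for
each context a product of the objects assigned to its types. A term
$\Gamma\vdash M:\tau$ then denotes a morphism
$\sem{M}:\sem{\Gamma}\to\sem{\tau}$. Variables, applications,
projections and injections are interpreted by composing with the chosen
structure maps. The other term formers are interpreted by the universal
properties; for $\delta$ one uses that $\sem{\Gamma}\times-$ preserves
coproducts. We need two standard facts, both routine inductions.
\begin{description}
\item[Soundness.] If $M\eqs N$, then $\sem{M}=\sem{N}$.
\item[Uniqueness.] If two interpretations in the same category agree on
  atoms, the canonical isomorphisms
  $\theta_\tau:\sem{\tau}\to\sem{\tau}'$, built by recursion on $\tau$
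  from the uniqueness of universal objects, satisfy
  $\theta_\tau\circ\sem{M}=\sem{M}'\circ\theta_\Gamma$. They are
  identities at any type or context for which the same choices are made
  throughout.
\end{description}

\begin{theorem}\label{thm:conservative}
  Let $\Gamma\vdash M,N:\tau$, where $\Gamma$ and $\tau$ are normal.
  \begin{enumerate}
  \item[\textup{(i)}] If $M,N\in\Le$ and $M\eqs N$, then $M\eqe N$ in
    $\Le$.
  \item[\textup{(ii)}] In any case, $M$ is $\beta\eta$-equal to a term
    of $\Le$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\EE$ be the syntactic category of $\Le$. Its objects are finite
  lists of normal types. A morphism
  $\Gamma\to(\tau_1,\dots,\tau_n)$ is a tuple of terms
  $\Gamma\vdash M_j:\tau_j$ of $\Le$, modulo $\eqe$ in $\Le$.
  Composition is substitution, under which the axioms are stable, and
  concatenation gives finite products. Define $\FF$ likewise from
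  $\Lambda$ and $\eqs$, and let $J:\EE\to\FF$ be the functor induced by
  the inclusion. By Lemma~\ref{lem:retract}, all the standard laws hold
  in $\Le$. So the types $1$, $(c\to b)\times c'$, $c\to b$ and $d$
  have in $\EE$, as in $\FF$, the universal properties of a terminal
  object, a product, an exponential and a coproduct, respectively.

  \emph{$\EE$ has all binary coproducts and exponentials.} We have
  $b\cong(1\to b)$, and a conjunctive type is isomorphic to the list of
  its factors. So every object is isomorphic to a list of arrow types,
  and hence to a single conjunctive type. Any two objects therefore
  have a coproduct, of the form $c+c'$. Given
  $X\cong(c_1\to b_1,\dots,c_n\to b_n)$ and any $Y$, choose conjunctive
  types $c_i'\cong Y\times c_i$. Then, naturally in $Z$,
  \[
    \hom(Z\times Y,X)\cong\prod_i\hom(Z\times Y\times c_i,\,b_i)
    \cong\hom\bigl(Z,(c_1'\to b_1,\dots,c_n'\to b_n)\bigr),
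  \]
  which gives the exponential $X^Y$. The same constructions work in
  $\FF$, so $J$ preserves this structure.

  \emph{Proof of \textup{(i)}.} Interpret $\Lambda$ in $\EE$ as
  follows. Each normal type or context denotes itself, with its own
  syntactic structure maps. This is consistent, because the components
  of a normal type are normal. For the other types and contexts, make
  any choice. By induction, each term of $\Le$ denotes its own
  equivalence class: composing with a structure map is the
  corresponding term former, and a pair, abstraction or case analysis
  satisfies, by $\beta$, the equations that characterize its denotation.
  Soundness now gives (i).

  \emph{Proof of \textup{(ii)}.} Composing with $J$ gives an
  interpretation of $\Lambda$ in $\FF$. There is also the interpretation
  in $\FF$ in which every type, context and term denotes itself. The two
  make the same choices at normal types and contexts. By uniqueness,
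  $J\sem{M}$ is the class of $M$. So any term of $\Le$ representing
  $\sem{M}$ is $\beta\eta$-equal to $M$.
\end{proof}

\begin{corollary}\label{cor:main}
  In the situation of Theorem~\ref{thm:main}, suppose that the context
  of $P$ and $Q$ is normal. Then there are $P',Q'\in\Le$ with
  $P'\eqs SP$ and $Q'\eqs SQ$, and for any such terms,
  \[
    P\eqs Q \quad\Longleftrightarrow\quad P'\eqe Q'\text{ in }\Le
    \quad\Longleftrightarrow\quad T(SP)\eqs T(SQ).
  \]
\end{corollary}

\begin{proof}
  The terms exist by Theorem~\ref{thm:conservative}(ii). By part (i) and
  the inclusion of $\eqe$ in $\eqs$, the middle statement is equivalent
  to $SP\eqs SQ$. Conclude as in Theorem~\ref{thm:main}.
\end{proof}

The assumption on the context loses nothing. If a variable $x$ has a
type $\sigma$ that is not normal, let $S_\sigma,T_\sigma$ witness
$\sigma\cong\enf(\sigma)$, and substitute $T_\sigma x'$ for $x$, with
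$x':\enf(\sigma)$ fresh. Substituting $S_\sigma x$ for $x'$ undoes this
up to $\eqs$, so equality is both preserved and reflected.

\section{Conclusion}
\label{sec:conclusion}

\paragraph{Summary of the results}
The completeness of the exp-log axioms rests on the fact that every
type is a retract of a sum. This replaces an induction on types, which
used four auxiliary $\eta$-laws, by two applications of $\eta_+^\e$. It
also shows that the two commuting conversions, and the atomic instances
of $\eta_+^\e$, can be removed from the theory.

Section~\ref{sec:terms} is additional to the original proof, and we do
not count it as a shortening. It justifies the restriction to the ENF
calculus, and it does so without normalizing terms or deciding their
equality.

\paragraph{Related work}
The normal form, the specialized theory and the completeness statement
are due to Ilik \cite{ilik}, and his is the only earlier proof we know.
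Brock-Nannestad and Ilik \cite{brock-ilik} develop the normal form for
sequent calculi. The device of treating a sum $d$ as the conjunctive
type $(1\to d)\times1$, which we use in
Theorem~\ref{thm:conservative}, appears in both papers.

The ingredients of Lemma~\ref{lem:retract} are categorical folklore.
The law $\eta_+$ says that a map out of a coproduct is determined by
its two restrictions, such uniqueness properties pass from a codomain
to its retracts, and the codiagonal splits $\iota_1$. Our contribution
is to apply them to these axioms.

Lindley \cite{lindley} decomposes $\eta_+$ in another way, into axioms
suited to rewriting, and so simplifies Ghani's decidability proof
\cite{ghani}. Altenkirch, Dybjer, Hofmann and Scott \cite{adhs}, and
Balat, Di Cosmo and Fiore \cite{bdf}, approach the same equality by
normalization by evaluation. Scherer \cite{scherer} decides it in the
presence of the empty type. None of these results is used here, and our
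argument gives no decision procedure.

Proving conservativity by interpreting the larger calculus in a model
made from the smaller one is a standard method. Schaefer, He and New
\cite{schaefer} mechanize a well-known instance, Lafont's gluing
argument for cartesian closed categories over cartesian ones. Our case
is easier: the syntactic category of the ENF calculus already has all
the required structure, so neither presheaves nor gluing are needed.

\begin{thebibliography}{99}

\bibitem{adhs}
T.~Altenkirch, P.~Dybjer, M.~Hofmann and P.~Scott.
Normalization by evaluation for typed lambda calculus with coproducts.
In \emph{LICS}, 2001.

\bibitem{bdf}
V.~Balat, R.~Di Cosmo and M.~Fiore.
Extensional normalisation and type-directed partial evaluation for
typed lambda calculus with sums. In \emph{POPL}, 2004.

\bibitem{brock-ilik}
T.~Brock-Nannestad and D.~Ilik.
An intuitionistic formula hierarchy based on high-school identities.
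arXiv:1601.04876.

\bibitem{ghani}
N.~Ghani. $\beta\eta$-equality for coproducts. In \emph{TLCA}, 1995.

\bibitem{ilik}
D.~Ilik. The exp-log normal form of types: decomposing extensional
equality and representing terms compactly. In \emph{POPL}, 2017.
arXiv:1502.04634.

\bibitem{lambek-scott}
J.~Lambek and P.~J.~Scott.
\emph{Introduction to Higher Order Categorical Logic}, Part~I.
Cambridge University Press, 1986.

\bibitem{lindley}
S.~Lindley. Extensional rewriting with sums. In \emph{TLCA}, 2007.

\bibitem{pitts}
A.~M.~Pitts. Categorical logic. In \emph{Handbook of Logic in Computer
Science}, volume~5. Oxford University Press, 2000.

\bibitem{schaefer}
S.~Schaefer, J.~He and M.~S.~New.
Logical relations on display. arXiv:2611.21826, 2026.

\bibitem{scherer}
G.~Scherer. Deciding equivalence with sums and the empty type.
In \emph{POPL}, 2017. arXiv:1610.01213.

\end{thebibliography}

\end{document}
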